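\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\title{\textbf{Elementary counterexamples to Ruas's conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ruas and Silva showed that a topologically trivial unfolding of a finitely determined map germ $(\C^2,0)\to(\C^3,0)$ need not be Whitney equisingular, in corank $1$ or in corank $2$. We give a short proof by hand. One argument covers all three kinds of counterexample that they found. Finite determinacy comes from the law of cosines, topological triviality from a rescaling, and the failure of Whitney's condition (b) from an explicit arc.
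\end{abstract}

\section{Introduction}

Consider a finitely determined map germ $f:(\C^2,0)\to(\C^3,0)$ and a $1$-parameter unfolding $F(p,t)=(f_t(p),t)$, with $f_0=f$ and $f_t(0)=0$. Thom's second isotopy lemma shows that $F$ is topologically trivial whenever it is Whitney equisingular.

Both properties can be detected numerically. Let $D(f_t)\subset\C^2$ be the double point curve, and write $\mu$ for the Milnor number, $m_0$ for the multiplicity and $m_1$ for the first polar multiplicity at the origin. Topological triviality is equivalent to the constancy of $\mu(D(f_t))$ \cite{CHR,BP}. The criterion for Whitney equisingularity is due to Gaffney.

\begin{theorem}[{\cite[Theorem 8.7 and Corollary 8.9]{Gaffney}}]\label{gaffney}
The unfolding $F$ is Whitney equisingular exactly when $\mu(D(f_t))$, $m_0(f_t(D(f_t)))$ and $m_1(f_t(\C^2))$ do not depend on $t$. In corank $1$ the first two numbers suffice.
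\end{theorem}

In 1994 Ruas proposed that the first number alone is enough.

\begin{conjecture}[\cite{Ruas}]\label{conj}
If $\mu(D(f_t))$ does not depend on $t$, then $F$ is Whitney equisingular.
\end{conjecture}

Ruas and Silva disproved this in \cite[Section 5]{RS}. Let $\tilde Y_t$ be the preimage under $f_t$ of a generic plane through the origin. They found topologically trivial unfoldings of three kinds:
\begin{enumerate}
\item[(i)] of corank $1$, with $m_0(f_t(D(f_t)))$ not constant;
\item[(ii)] of corank $2$, with $\mu(\tilde Y_t)$ constant and $m_0(f_t(D(f_t)))$ not constant;
\item[(iii)] of corank $2$, with $m_0(f_t(D(f_t)))$ constant and $\mu(\tilde Y_t)$ not constant.
\end{enumerate}
They check finite determinacy by computer, except for the series $(x^n+ty^n,y^m,(x+y)^k)$ of kind (iii), where it comes from Pe\~nafort-Sanchis's theory of reflection maps \cite{Pen}. They obtain topological triviality from a theorem of Damon \cite{Damon}, and they rule out Whitney equisingularity by a refinement \cite{MNP} of Theorem \ref{gaffney}. Silva and Silva J\'unior later gave an infinite list of counterexamples \cite{SS1} and studied the associated families of double point curves \cite{SS2}.

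In this work we prove the result of Ruas and Silva without any of these tools, in the following form.

\begin{theorem}\label{main}
Let $1\le a\le e<b<c$ be integers with $\gcd(a,bc)=1$, and let
\[
f_t(x,y)=\bigl(P(x,y)+tx^e,\ x^b,\ y^c\bigr),
\]
where one of the following holds:
\begin{enumerate}
\item[\rm(A)] $\gcd(b,c)=2$, \ $e=a+1$ \ and \ $P=(y-x)(y-2x)\cdots(y-ax)$;
\item[\rm(B)] $\gcd(b,c)=1$, \ $e=a\ge2$ \ and \ $P=(y-x)^a$.
\end{enumerate}
Then $f_0$ is finitely determined, $F$ is topologically trivial and $\mu(D(f_t))$ is constant, but $F$ is not Whitney equisingular. It is of kind {\rm(i)} in case {\rm(A)} with $a=1$, of kind {\rm(ii)} in case {\rm(A)} with $a>1$, and of kind {\rm(iii)} in case {\rm(B)}.
\end{theorem}

The example to keep in mind is $(y-x+tx^2,\,x^4,\,y^6)$. It folds the line $y=x$ onto the curve $w\mapsto(tw,w^2,w^3)$, which is smooth for $t\neq0$ and a cusp for $t=0$.

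Sections \ref{double}--\ref{whitney} show that these families contradict the conjecture, and Section \ref{formulas} determines their kind. Section \ref{positive} is a complement on the positive result of \cite{RS}, and is the only place where Theorem \ref{gaffney} is used.

Several ideas are borrowed. After a linear change of coordinates, (B) is the series of \cite{RS} quoted above. The mechanism of (A), a folded branch whose image loses multiplicity, is that of their corank $1$ example. The main simplification is Lemma \ref{key}, whose method comes from simple Harnack curves. On such a curve the absolute values of the coordinates determine a point up to conjugation; see \cite{MR} and \cite[Section 3]{Lang}, and \cite[Section 9]{AB} for a similar argument excluding triple points.

\section{Double points and finite determinacy}\label{double}

We write $(X,Y,Z)$ for the coordinates of the target.

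\begin{definition}
Let $g$ be a finite holomorphic map from an open subset of $\C^2$ to an open subset of $\C^3$. A point $q$ of the target is \emph{ordinary} for $g$ if it has at most two preimages, $g$ is an immersion at each of them, and, when there are two, the two sheets of the image are transverse at $q$.
\end{definition}

In these dimensions the Mather--Gaffney criterion \cite[Theorem 2.1]{Wall} says that a finite germ $g$ is finitely determined if and only if every $q\ne0$ near $0$ is ordinary. For such a germ $D(g)$ is reduced \cite[Corollary 3.5]{MNP}, so it is simply the curve formed by $0$ and the points that share their image with another point. These are the only facts about map germs used in the proof of Theorem \ref{main}.

Until the end of Section \ref{formulas}, $f_t$ is as in Theorem \ref{main}. In both cases $P=\prod_{j=1}^a(y-r_jx)$ with all $r_j>0$. The map $F:\C^3\to\C^4$ is proper, and $f_t^{-1}(0)=\{0\}$.

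\begin{lemma}\label{key}
Every point $q\neq0$ of $\C^3$ is ordinary for $f_0$. Hence $f_0$ is finitely determined.
\end{lemma}

\begin{proof}
Let $q=f_0(p)$ with $p=(x,y)\neq0$.

If $x=0$, then $q=(y^a,0,y^c)$, which determines $p$ because $\gcd(a,c)=1$. Moreover $P_x(p)=-y^{a-1}\sum r_j\ne0$, so $(P,y^c)$ has rank $2$ at $p$. The case $y=0$ is the same, using $\gcd(a,b)=1$ and $P_y(p)=-P(p)\sum 1/(r_jx)\neq0$.

Now let $xy\ne0$. Then $(x^b,y^c)$ has rank $2$ at $p$, and the corresponding sheet has tangent plane
\[
dX=\frac{xP_x}{b}\,\frac{dY}{Y}+\frac{yP_y}{c}\,\frac{dZ}{Z}.
\]
So two sheets through $q$ are transverse as soon as $yP_y$ takes different values at the two preimages.

Let $p'=(x',y')$ be any preimage of $q$, and consider the slopes $s=y/x$ and $s'=y'/x'$. Taking absolute values in $f_0(p')=f_0(p)$ gives
\[
|s'|=|s|,\qquad \prod_j|s'-r_j|=\prod_j|s-r_j|.
\]
For fixed $|s|$, each of the numbers $|s-r_j|^2=|s|^2+r_j^2-2r_j\re s$ decreases strictly as $\re s$ increases. Hence $\re s'=\re s$, that is,
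\[
s'=s\quad\text{or}\quad s'=\bar s.
\]
If $s'=s$, then $p'=\zeta p$ with $\zeta^b=\zeta^c=1$ and $\zeta^aP(p)=P(p)$.

Suppose that $P(p)\neq0$. Then $\zeta=1$, so distinct preimages of $q$ have distinct slopes. Thus there are at most two preimages, and if there are two, their slopes are conjugate and not real. The imaginary part
\[
\im\frac{yP_y}{P}=\im\sum_j\frac{s}{s-r_j}=-(\im s)\sum_j\frac{r_j}{|s-r_j|^2}
\]
then has opposite signs at the two points. Since $P$ takes the same value at both, $yP_y$ does not.

Suppose that $P(p)=0$. Then $s$ is real, so $s'=s$. In case (B), $\zeta=1$ and $p$ is the only preimage. In case (A) the preimages are $\pm p$. The values of $yP_y$ there are opposite because $a$ is odd, and nonzero because the $r_j$ are distinct.
\end{proof}

\section{Topological triviality of the families}\label{trivial}

\begin{definition}
The unfolding $F$ is \emph{topologically trivial} if there are germs of homeomorphisms $(p,t)\mapsto(\Phi_t(p),t)$ and $(q,t)\mapsto(\Psi_t(q),t)$ such that $f_t\circ\Phi_t=\Psi_t\circ f_0$, where $\Phi_t,\Psi_t$ fix the origin and $\Phi_0,\Psi_0$ are identity maps.
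\end{definition}

Given Lemma \ref{key}, the triviality of our families is a special case of Damon's theorem \cite{Damon}. We prove it directly, by the classical method of trivializing over a sphere and taking cones. Let $B$ be the closed unit ball of $\C^3$ and $S$ its boundary.

\begin{proposition}\label{top}
For small $t$, every point of $B\setminus\{0\}$ is ordinary for $f_t$. The unfolding $F$ is topologically trivial.
\end{proposition}

\begin{proof}
For $\rho>0$ put $\rho\cdot(X,Y,Z)=(\rho^aX,\rho^bY,\rho^cZ)$. The orbits of this action are transverse to $S$, and each point of $B\setminus\{0\}$ is $\rho\cdot q$ for a unique $\rho\in(0,1]$ and $q\in S$. We have
\begin{equation}\label{scale}
f_t(\rho p)=\rho\cdot f_\tau(p),\qquad\text{where }\tau=t\rho^{e-a},
\end{equation}
and $|\tau|\le|t|$ when $\rho\le1$.

Fix $q\in S$. By Lemma \ref{key} and properness, the image of $F$ near $(q,0)$ consists of $k\le2$ sheets $\{w_i=0\}$, where the $w_i$ are holomorphic and their differentials at $(q,0)$ are independent on $\C^3\times\{0\}$. By \eqref{scale} with $t=0$, these differentials vanish on the tangent to the orbit of $q$. Therefore
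\[
(w_1,\dots,w_k,\tau):S\times\C\longrightarrow\C^{k+1}
\]
is a submersion on a neighbourhood of $(q,0)$. Finitely many such neighbourhoods cover $S\times\Delta$, for a small disc $\Delta$. In particular, all points of $S$ are ordinary for $f_\tau$ when $\tau\in\Delta$, and \eqref{scale} gives the first assertion.

On each of these neighbourhoods, lift $\partial/\partial\re\tau$ and $\partial/\partial\im\tau$ to vector fields that annihilate the $w_i$. A partition of unity gives lifts to $S\times\Delta$ that are tangent to every sheet. These lift in turn through the immersion $F:F^{-1}(S\times\Delta)\to S\times\Delta$. Both manifolds are proper over $\Delta$, so we can integrate over the radii of $\Delta$. Writing $L_\tau=f_\tau^{-1}(S)$, we obtain diffeomorphisms
\[
\phi_\tau:L_0\to L_\tau,\qquad\psi_\tau:S\to S,\qquad\text{with}\quad f_\tau\circ\phi_\tau=\psi_\tau\circ f_0,
\]
which depend smoothly on $\tau$ and are identity maps for $\tau=0$.

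For $0<\rho\le1$, $p\in L_0$ and $q\in S$, put
\[
\Phi_t(\rho p)=\rho\,\phi_\tau(p),\qquad\Psi_t(\rho\cdot q)=\rho\cdot\psi_\tau(q),\qquad\text{where }\tau=t\rho^{e-a},
\]
and let both maps fix $0$. By \eqref{scale}, $f_t^{-1}(\rho\cdot S)=\rho L_\tau$. Hence $\Phi_t:f_0^{-1}(B)\to f_t^{-1}(B)$ and $\Psi_t:B\to B$ are bijections, and $f_t\circ\Phi_t=\Psi_t\circ f_0$. They are jointly continuous in $t$ and the point, also at the origin since the $L_\tau$ are uniformly bounded. For $t$ in a closed disc we thus have continuous bijections of compact sets, which are homeomorphisms.
\end{proof}

In particular each $f_t$ is finitely determined, and $\Phi_t$ carries $D(f_0)$ onto $D(f_t)$. The Milnor number of a plane curve is a topological invariant, so $\mu(D(f_t))$ is constant. Its value is found in Section \ref{formulas}.

\section{Failure of Whitney equisingularity}\label{whitney}

Let $T=\{0\}\times\C$ be the parameter axis. By Proposition \ref{top}, the stratification of the image of $F$ by stable types has three strata near the origin. They are $T$, the surface $W_2$ of points with two preimages, and the threefold $W_1$ of points outside $T$ with one preimage. Whitney equisingularity requires condition (b) for each pair $(W_i,T)$: if points $q\in W_i$ and $q'\in T$ tend to $0$, the lines $qq'$ tend to $\ell$, and the tangent spaces $T_qW_i$ tend to $E$, then $\ell\subset E$.

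\begin{proposition}\label{fail}
Condition {\rm(b)} fails for $(W_2,T)$ in case {\rm(A)}, and for $(W_1,T)$ in case {\rm(B)}.
\end{proposition}

\begin{proof}
For small $t$ and small $u\ne0$, consider
\[
\sigma(u,t)=F(u,u,t)=(tu^e,\,u^b,\,u^c,\,t).
\]
In case (A) this point lies in $W_2$, since $e,b,c$ are even and so it equals $F(-u,-u,t)$. In case (B) it lies in $W_1$. Indeed, a preimage has the form $(\xi u,\eta u,t)$ with $\xi^b=\eta^c=1$ and $(\eta-\xi)^a=t(1-\xi^a)$. For small $t$ this forces $\xi=\eta$, and so $\xi=\eta=1$.

Let $u\to0$ along the arc $t=u^{b-e}$. The line from $(0,0,0,t)$ to $\sigma(u,t)$ has direction
\[
(1,1,u^{c-b},0)\longrightarrow(1,1,0,0).
\]
In case (A), the tangent plane of $W_2$ is spanned by
\[
u^{1-b}\sigma_u=(e,b,cu^{c-b},0)\longrightarrow(e,b,0,0),\qquad \sigma_t=(u^e,0,0,1)\longrightarrow(0,0,0,1).
\]
In case (B), the tangent space of $W_1$ is spanned by these two vectors and by $F_y(u,u,t)$, which is a nonzero multiple of $(0,0,1,0)$ because $a\geq2$. In both cases the limit vectors are independent, so they span the limit $E$ of the tangent spaces. They all satisfy $bX=eY$, whereas $(1,1,0,0)$ does not.
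\end{proof}

This disproves Conjecture \ref{conj} in corank $1$ (when $a=1$) and in corank $2$ (when $a>1$).

\section{Formulas for the invariants}\label{formulas}

The next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{inv}
Put $d=abc-a-b-c+2$. For small $t$ we have $\mu(D(f_t))=(d-1)^2$, and the other invariants are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{m_0(f_t(D(f_t)))}&\multicolumn{2}{c}{\mu(\tilde Y_t)}\\
&t=0&t\ne0&t=0&t\neq0\\ \hline
\mathrm{(A)}&a(d-a+b)/2&a(d-a+e)/2&(a-1)^2&(a-1)^2\\
\mathrm{(B)}&ad/2&ad/2&(a-1)(b-1)&(a-1)^2
\end{array}
\]
\end{proposition}

\begin{proof}
Write $h_t=P+tx^e$. As is usual for reflection maps \cite{BPOT,GS}, consider
\[
\lambda_t(x,y)=\frac{1}{x^{b-1}y^{c-1}}\prod_{(\xi,\eta)}\bigl(h_t(x,y)-h_t(\xi x,\eta y)\bigr),
\]
the product being over the pairs $(\xi,\eta)\ne(1,1)$ with $\xi^b=\eta^c=1$. This is a polynomial, since $x$ divides the factors with $\eta=1$ and $y$ divides those with $\xi=1$. Off the axes, its zero set is $D(f_t)$.

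The polynomial $\lambda_0$ is homogeneous of degree $d$. It does not vanish at $(0,1)$: the factors with $\eta\ne1$ equal $1-\eta^a$ there, and the others, divided by $x$, equal $(1-\xi)P_x(0,1)$. Likewise $\lambda_0(1,0)\ne0$. At a zero off the axes, Lemma \ref{key} shows that exactly one factor vanishes. Its differential is nonzero, because the two transverse sheets are the graphs of its two terms in the local coordinates $(x^b,y^c)$. So $D(f_0)=\{\lambda_0=0\}$ consists of $d$ distinct lines.

Since $\lambda_t$ has no terms of degree less than $d$, for small $t$ it defines $d$ smooth branches with distinct tangents close to these lines. They are all the branches of $D(f_t)$, which is homeomorphic to $D(f_0)$. Hence $\mu(D(f_t))=(d-1)^2$.

Away from the origin, $f_t$ is two-to-one on $D(f_t)$. Counting intersections with a generic plane therefore gives
\begin{equation}\label{mult}
2\,m_0(f_t(D(f_t)))=D(f_t)\cdot\tilde Y_t=\sum_\gamma\ord(f_t\circ\gamma),
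\end{equation}
where $\gamma$ runs over primitive parametrizations of the branches of $D(f_t)$, and $\ord$ is the least order of the three coordinates. This order is $a$ unless the tangent of $\gamma$ is a zero line of the initial form of $h_t$. In case (A) the exceptional branches are the $a$ lines $P=0$, on which the order is $b$ for $t=0$ and $e$ for $t\ne0$. In case (B) there are none for $t=0$, since the line $y=x$ is not in $D(f_0)$, and hence none for small $t$. This gives the values of $m_0$.

Finally, $\tilde Y_t$ has equation $h_t+\alpha x^b+\beta y^c=0$ with $\alpha,\beta$ generic. In case (A), and in case (B) with $t\ne0$, its initial form is a product of $a$ distinct lines, so $\mu=(a-1)^2$. In case (B) with $t=0$, put $v=y-x$ and give $x,v$ the weights $a,b$. The equation is then $v^a+\alpha x^b$ plus terms of higher weight, so $\mu=(a-1)(b-1)$.
\end{proof}

Table \ref{table} lists one example of each kind.

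\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clccc}
\hline
Kind & $f_t(x,y)$ & $\mu(D(f_t))$ & $\mu(\tilde Y_t)$ & $m_0(f_t(D(f_t)))$\\
\hline
(i) & $(y-x+tx^2,\ x^4,\ y^6)$ & $14^2$ & $0$ & $9\to8$\\
(ii) & $((y-x)(y-2x)(y-3x)+tx^4,\ x^8,\ y^{10})$ & $220^2$ & $4$ & $339\to333$\\
(iii) & $((y-x)^2+tx^2,\ x^3,\ y^5)$ & $21^2$ & $2\to1$ & $22$\\
\hline
\end{tabular}
\caption{Three counterexamples. An arrow goes from $t=0$ to small $t\ne0$.}\label{table}
\end{table}

\begin{remark}
The surface $f_t(\C^2)$ has constant multiplicity $ab$, because $h_t+\alpha y^c$ and $x^b+\beta y^c$ have coprime initial forms of degrees $a$ and $b$. Gaffney's formula $m_1(f_t(\C^2))=\mu(\tilde Y_t)+m_0(f_t(\C^2))-1$ \cite[Proposition 8.4]{Gaffney} then shows that $m_1$ is constant in case (A) and jumps in case (B). Thus, as in \cite{RS}, neither of the last two numbers in Theorem \ref{gaffney} can be omitted in corank $2$.
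\end{remark}

\section{The degrees for which the conjecture holds in corank 1}\label{positive}

Ruas and Silva also proved the conjecture for homogeneous germs of corank $1$ and degrees $(1,n,m)$ with $\gcd(n,m)\ne2$ \cite[Section 7]{RS}. Together with Theorem \ref{main}, their argument settles every pair of degrees.

\begin{theorem}
Let $2\le n\le m$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] Some finitely determined germ $f=(x,g_1,g_2)$, with $g_1,g_2$ homogeneous of degrees $n,m$, has a topologically trivial unfolding that is not Whitney equisingular.
\item[\rm(b)] $\gcd(n,m)=2$ and $n>2$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (b) holds, take case (A) with $(a,b,c)=(1,n,m)$ and make a linear change of coordinates in the source.

Suppose that (b) fails, and let $f=(x,g_1,g_2)$ be finitely determined. By homogeneity $D(f)$ is a union of lines, and every line other than $x=0$ has smooth image. Write $f(0,y)=(0,\alpha y^n,\beta y^m)$. If $\alpha\beta=0$, the image of $x=0$ is an axis. Otherwise $f$ is $\gcd(n,m)$-to-one on this line, which is the whole preimage of $X=0$. So the line lies in $D(f)$ only if $\gcd(n,m)=2$. In that case $n=2$, and its image is again smooth.

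Thus $m_0(f(D(f)))$ equals the number $r$ of branches of $f(D(f))$. In a topologically trivial unfolding, $\mu(D(f_t))$ is constant and $f_t(D(f_t))$ has $r$ branches, so $m_0(f_t(D(f_t)))\ge r$. On the other hand, the first equality in \eqref{mult} holds for every finitely determined germ, and the $D(f_t)$ form a flat family of plane curves \cite[Lemma 4.2]{MNP}. Hence $m_0(f_t(D(f_t)))$ is upper semicontinuous, and so it equals $r$ for small $t$. By Theorem \ref{gaffney}, the unfolding is Whitney equisingular.
\end{proof}

\end{document}
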